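\documentclass{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\rh}{\mathrm{rh}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\LU}{(\mathrm{LU}_d)}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
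\newcommand{\bF}{\mathbf F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title{Finiteness of de Rham--Witt cohomology from local uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grothendieck asked for a finitely generated integral $p$-adic cohomology of all varieties over a perfect field of characteristic $p$. The known solutions assume global forms of resolution of singularities. We prove that a weak form of local uniformization is enough. If strictly henselian valuation rings of transcendence degree at most $d$ are ind-smooth, then every variety of dimension at most $d$ has a coherent Du Bois complex, and its compactly supported cdh de Rham--Witt cohomology is a coherent complex over the Raynaud ring. Equivalently, it is a perfect $F$-gauge. The proof constructs no smooth proper model. Finiteness comes from the class of the diagonal and a K\"unneth formula for forms with logarithmic poles, which in turn comes from a Cauchy formula over valuation rings. The same computation shows, with no hypothesis, that cdh sheafification does not change the de Rham--Witt cohomology of smooth varieties. As an application, under the same uniformization hypothesis, we extend the special-value formula of Illusie and Mondal to open and singular varieties.
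\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$, and write $R$ for its Raynaud ring. The basic finiteness theorem of de Rham--Witt theory says that $R\Gamma(X,W\Omega^\bullet_X)$ belongs to $D^b_c(R)$ when $X$ is smooth and proper \cite{IR83}. Dominoes, Hodge--Witt numbers and $p$-adic special-value formulas all depend on it. Zhang has recently given a geometric proof of Ekedahl's equivalence between $D^b_c(R)$ and perfect $F$-gauges, as the restriction of an equivalence
\[
 T_{\mathrm{dRW}}:D_{\mathrm{qc}}(k^{\mathrm{Syn}})\xrightarrow{\ \sim\ }\widehat D(R)
\]
with the $\infty$-category of complete complexes \cite[Theorem~A]{Zha26}.

Grothendieck asked for more than the smooth proper case. He wanted a finitely generated theory, sensitive to $p$-torsion, for every scheme of finite type \cite[\S1.7]{Gro68}. Such a theory cannot have finite \'etale descent on open varieties \cite{AC21}, but one expects descent for blow-ups. Imposing that descent on de Rham--Witt cohomology gives an object
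\[
 M(X)\in\widehat D(R),\qquad
 R_r\otimes_R^LM(X)\simeq R\Gamma_{\mathrm{cdh}}(X,W_r\Omega^\bullet),
\]
for every variety $X$, together with a compactly supported version $M_c(X)$ (Definition~\ref{def:M}). The difficulty is to show that $M_c(X)$ is coherent. The usual argument builds $X$ out of smooth proper varieties, and so it needs resolution of singularities. We use only the following local statement.

\medskip
\noindent$\LU$\quad\emph{Every strictly henselian valuation ring over $k$ whose fraction field has transcendence degree at most $d$ is a filtered colimit of smooth $k$-algebras.}
\medskip

Let $\underline\Omega^i_X$ be the complex of Zariski sheaves $U\mapsto R\Gamma_{\mathrm{cdh}}(U,\Omega^i)$. It is the analogue in characteristic $p$ of the Du Bois complex.

\begin{thmletter}[Finiteness; Theorems~\ref{thm:coherent} and~\ref{thm:raynaud}]\label{thm:A}
Assume $\LU$, and let $X$ be a variety of dimension at most $d$.
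\begin{enumerate}
\item Each $\underline\Omega^i_X$ is a bounded complex with coherent cohomology.
\item The complex $M_c(X)$ lies in $D^b_c(R)$, so it is the de Rham--Witt realization of a perfect $F$-gauge. In particular its total complex is a perfect complex of $W(k)$-modules.
\end{enumerate}
\end{thmletter}

We do not prove $\LU$, and the unconditional finiteness problem is not settled here. The hypothesis is a weak form of Zariski's local uniformization. It allows an \'etale extension of the valuation ring, and the smooth algebras need not be birational to $X$ or have the same dimension. It holds for $d\leq3$ \cite{CP09}. It also follows, for $p$ large relative to $d$, from the resolution theorem sketched in \cite{JS26}. In dimension at least four, no way is known to patch local uniformizations into a resolution (see \cite{Pil13}). Theorem~\ref{thm:A} shows that finiteness does not depend on that patching problem. It also shows that one proper variety with an infinite-dimensional group $H^j_{\mathrm{cdh}}(X,\Omega^i)$ would disprove local uniformization.

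\medskip
\noindent\textbf{Smooth varieties.}
Blow-ups of smooth varieties can be very singular, so one has to show that $M$ extends the classical theory. This needs no hypothesis.

\begin{thmletter}[The smooth case; Propositions~\ref{prop:smooth} and~\ref{prop:M}]\label{thm:B}
For every smooth variety $X$,
\[
 R\Gamma(X,\Omega^i_X)\simeq R\Gamma_{\mathrm{cdh}}(X,\Omega^i),
 \qquad R\Gamma(X,W\Omega^\bullet_X)\simeq M(X).
\]
\end{thmletter}

\medskip
\noindent\textbf{Where finiteness comes from.}
We compute in the rh topology, whose points are valuation rings. For the sheaves considered here it gives the same cohomology as the cdh topology. Put $\Omega=\bigoplus_i\Omega^i$. A closed subset $Z$ of a variety $Y$ determines a sheaf $L_Z$ of forms with logarithmic poles along $Z$ (Definition~\ref{def:L}). No normal crossings condition is required, because $Z$ becomes principal on every valuation ring.

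\begin{thmletter}[K\"unneth formula with logarithmic poles; Proposition~\ref{prop:smooth} and Theorem~\ref{thm:kunneth}]\label{thm:C}
Let $X$ be a variety. Suppose that $X$ is smooth, or that $\LU$ holds and $\dim X\leq d$. Then for all $Z\subset Y$,
\[
 R\Gamma_\rh(X,\Omega)\otimes_kR\Gamma_\rh(Y,L_Z)
 \xrightarrow{\ \sim\ }R\Gamma_\rh(X\times Y,L_{X\times Z}).
\]
\end{thmletter}

This statement is local on $X$, which is why a local hypothesis can prove it. The tensor product in it is not completed, which is why it implies finiteness. Indeed, let $X\subset\PP^n$ be closed. The fibre of $\Omega\to L_X$ defines cohomology of $\PP^n$ with supports in $X$, and this pairs with the cohomology of $X$. By Theorem~\ref{thm:C} the class of the diagonal in $X\times\PP^n$ is a finite sum $\sum_s\alpha_s\otimes\beta_s$, where the $\beta_s$ have supports in $X$. Every class $\gamma$ on $X$ then satisfies
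\[
 \gamma=\sum_s\pm\langle\gamma,\beta_s\rangle\,\alpha_s.
\]

The main computation behind Theorem~\ref{thm:C} concerns the affine line over an arbitrary valuation ring. We split a \v Cech cocycle into partial fractions and express each part as a residue against $\dlog(t-t')$. This kernel is integral for every valuation, so the parts are integral too. Defect plays no role in the argument.

\medskip
\noindent\textbf{Rigid cohomology and special values.}
The formula of Illusie \cite[Theorem~5]{Ill26} and Mondal \cite[Theorem~6.5]{Mon25} applies to any coherent complex. Theorem~\ref{thm:A} therefore makes it available for arbitrary varieties.

\begin{thmletter}[Theorem~\ref{thm:rigid}]\label{thm:D}
Assume $\LU$ and $\dim X\leq d$. After inverting $p$, the total complex of $M_c(X)$ computes rigid cohomology with compact support. If $k=\mathbf F_q$, then for every integer $n$
\[
 \bigl|Z^*(X,q^{-n})\bigr|_p^{-1}
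 =\chi_s\bigl(M_c(X),\mathbf Z_p(n)\bigr)^\times\,q^{\chi(M_c(X),n)}.
\]
\end{thmletter}

Here $Z^*(X,q^{-n})$ is the leading coefficient of the zeta function, $\chi_s^\times$ is the stable Bockstein characteristic, and $\chi(-,n)$ is the weighted sum of Hodge numbers, all as in \cite[\S5]{Zha26}.

\medskip
\noindent\textbf{Related work.}
Geisser studied the eh cohomology of differential forms and its role in special values, assuming resolution \cite{Gei06}. Ertl, Shiho and Sprang construct a finitely generated integral theory under hypotheses of resolution and weak factorization \cite{ESS21}, and Merici gives a motivic construction under resolution \cite{Mer22}. Annala, Hoyois and Iwasa show unconditionally that logarithmic crystalline cohomology is independent of a projective normal crossings compactification, when one exists \cite{AHI24}. In cohomological degree zero, the first equivalence of Theorem~\ref{thm:B} is due to Huber, Kebekus and Kelly \cite{HKK17}.

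Logarithmic forms on valuation rings go back to Gabber and Ramero \cite{GR03}. Our $L_Z$ is an rh version of the tame sheaves of H\"ubner \cite{Hub20} and of Merici, R\"ulling and Saito \cite{MRS26}. The use of partial fractions is modelled on the Mittag-Leffler decomposition in rigid geometry. The proof of Lemma~\ref{lem:trace} uses Bloch's idea of obtaining forms from curves in $K$-theory \cite{Blo77}. Deducing finite dimensionality from a K\"unneth decomposition of the diagonal is the classical argument for dualizable objects \cite{DP80}.

\medskip
\noindent\textbf{Notation and conventions.}
A \emph{variety} is a separated $k$-scheme of finite type, and $\Sch$ is the category of varieties. Valuation rings are $k$-algebras, and fields are allowed. The transcendence degree of a valuation ring is that of its fraction field. Forms and unadorned tensor products are over $k$. We write $H(Y,G)=\bigoplus_jH^j_\rh(Y,G)$.

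We follow \cite{Zha26} for the Raynaud ring. Thus $R_r=R/(V^rR+dV^rR)$, a complex $M$ is complete if $M\simeq R\varprojlim_rR_r\otimes^L_RM$, and $\mathbf s(M)$ is its total complex. By Ekedahl's criterion \cite[Proposition~III.1.1]{Eke85}, a bounded complete $M$ lies in $D^b_c(R)$ if and only if $R_1\otimes^L_RM$ has finite-dimensional total cohomology.

\section{Logarithmic forms on valuation rings}

This section sets up the local theory. In \S\ref{sec:rh} we recall how to test cohomology on valuation rings. In \S\ref{sec:L} we define forms with poles and forms with zeros along a closed subset. In \S\ref{sec:trace} we show that traces preserve logarithmic forms.

\subsection{The rh topology}\label{sec:rh}

An \emph{abstract blow-up} is a proper map $Y'\to Y$ that is an isomorphism outside a closed subscheme $Z$. The rh topology is generated by Zariski covers and the covers $Y'\amalg Z\to Y$. Adding Nisnevich covers gives the cdh topology, and adding \'etale covers gives the eh topology. We extend presheaves from $\Sch/Y$ to cofiltered limits with affine transition maps by taking colimits. The following facts are standard \cite{Voe10,GK15,EHIK21}.

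\begin{enumerate}
\item[(T1)] A presheaf of complexes vanishing on $\emptyset$ is an rh sheaf if and only if it sends Zariski squares and abstract blow-up squares to cartesian squares. Such sheaves are hypercomplete and nil-invariant. A variety of dimension $d$ has rh cohomological dimension at most $d$.
\item[(T2)] Evaluation on a valuation ring $V$ is a stalk functor, so $R\Gamma_\rh(V,G)=G(V)$ for an abelian sheaf $G$. For $T$ quasi-compact and separated, the valuation rings over $T$ form a conservative family of points of the rh site of finitely presented $T$-schemes. Strictly henselian valuation rings play the same role for the eh topology.
\item[(T3)] Let $T$ be integral, and let $\RZ(T)=\varprojlim T'$ be its Riemann--Zariski space, the limit of the integral projective birational $T$-schemes. If $\bF$ is an rh sheaf of complexes, uniformly bounded below, then $\colim\bF(T')$ is the cohomology of a complex of sheaves on $\RZ(T)$ with stalks $\bF(V)$.
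\end{enumerate}

\begin{lemma}[Testing on valuation rings]\label{lem:test}
Let $\bF$ be an eh sheaf of complexes on $\Sch/Y$, uniformly bounded below. Suppose that $\bF(V)=0$ for every strictly henselian valuation ring $V$ over $Y$ of transcendence degree at most $d$. Then $\bF(X)=0$ whenever $\dim X\leq d$.
\end{lemma}

\begin{proof}
Since $\bF$ is bounded below, its extension to limits still has \'etale descent. So $\bF(V)=0$ for every valuation ring $V$ over $Y$ of transcendence degree at most $d$. We induct on $\dim X$. By (T1) we may assume $X$ integral, and then $\bF(X)\simeq\bF(X')$ for every integral projective birational $X'\to X$. Now apply (T3).
\end{proof}

We need two results on a valuation ring $V$ with fraction field $K$. First, its cotangent complex is the flat module $\Omega^1_V$ in degree zero \cite[Theorem~6.5.8 and Corollary~6.5.21]{GR03}. In particular $\Omega_V\subset\Omega_K$. Second, the Cartier isomorphism holds for $V$, by a theorem of Gabber \cite[Appendix]{KST21}.

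\subsection{Poles and zeros}\label{sec:L}

\begin{definition}[The sheaves $L_Z$ and $J_Z$]\label{def:L}
Let $i:Z\to Y$ be a closed immersion. For an affine $T\in\Sch/Y$, let $T^\circ\subset T$ be the preimage of $Y\smallsetminus Z$. Consider the subalgebra of $\Gamma(T^\circ,\Omega)$ generated by $\Gamma(T,\Omega)$ and $\dlog\Gamma(T^\circ,\cO^\times)$. We write $L_Z$ for the rh sheafification of this presheaf. We write $\Omega$ also for the sheaf $L_\emptyset$, and put $J_Z=\ker(\Omega\to i_*\Omega)$.
\end{definition}

On a valuation ring $V$ over $Y$, the ideal of $Z$ is generated by one element $f$. We denote the stalks by $L_f(V)$ and $J_f(V)$. Both vanish if $f=0$. If $f\neq0$, then $L_f(V)\subset\Omega_K$ is generated by $\Omega_V$ and $\dlog V[1/f]^\times$, and $J_f(V)$ is the differential ideal of $\Omega_V$ generated by $\sqrt{fV}$. The stalk of $i_*G$ is $G(V/\sqrt{fV})$. Hence $i_*$ is exact and $\Omega/J_Z=i_*\Omega$.

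\begin{lemma}[Local properties]\label{lem:local}
Let $V$ be a valuation ring and $0\neq f\in V$.
\begin{enumerate}
\item $J_f(V)$ is an ideal of $L_f(V)$.
\item Let $\fp$ be a prime with $f\notin\fp$. The maps $\Omega_V\to\Omega_{V/\fp}$ and $\Omega_{V[1/f]}\to\Omega_{(V/\fp)[1/f]}$ have the same kernel. The modules $L_f(V)$ and $J_f(V)$ are the preimages of $L_f(V/\fp)$ and $J_f(V/\fp)$ under the second map.
\item If $V'$ is a local ring of an \'etale $V$-algebra, then $L_f(V')=V'\otimes_VL_f(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume that $f$ is not a unit, so that $\fq=\sqrt{fV}$ is prime. Let $0\neq a\in\fq$, and let $b\in V$ be a unit in $V[1/f]$. Then $b$ divides a power of $a$. Take $n\geq0$ minimal with $b\mid a^{n+1}$. We have $b=a^nb'$ and $a=b'c$ with $b',c\in V$, and
\[
 a\dlog b=n\,da+c\,db'.
\]
One of $b'$ and $c$ lies in $\fq$, so this form lies in $J_f(V)$. So does its differential $da\wedge\dlog b$. This proves (1).

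For (2), the kernel of $\Omega_V\to\Omega_{V/\fp}$ is generated by $a$ and $da$ for $a\in\fp$. It is divisible by $f$, because $\fp=f\fp$ and $da/f=d(a/f)+(a/f^2)\,df$. Hence the two kernels agree. The common kernel lies in $L_f(V)$ and in $J_f(V)$, and these surject onto $L_f(V/\fp)$ and $J_f(V/\fp)$.

For (3), the ring $V'$ is a valuation ring with the same value group as a localization of $V$. So every unit of $V'[1/f]$ is a unit of $V'$ times a unit of $V[1/f]$. Since $\Omega_{V'}=V'\otimes_V\Omega_V$, the claim follows.
\end{proof}

\begin{lemma}[\'Etale base change]\label{lem:etale}
For an \'etale map $\Spec B\to\Spec A$ in $\Sch/Y$,
\[
 B\otimes_AR\Gamma_\rh(A,L_Z)\simeq R\Gamma_\rh(B,L_Z).
\]
Hence $R\Gamma_\rh(-,L_Z)$ is an eh sheaf, and it also computes cdh and eh cohomology.
\end{lemma}

\begin{proof}
Flat base change commutes with cohomology, so by (T2) we may replace $A$ by a valuation ring $V$. The local rings of $B$ are then valuation rings, and the rh cohomology of $B$ is the Zariski cohomology of the sheaf $L_Z$. By Lemma~\ref{lem:local}(3), this is the quasi-coherent sheaf attached to $B\otimes_VL_Z(V)$.
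\end{proof}

\subsection{Traces}\label{sec:trace}

Let $V$ be a valuation ring with fraction field $K$, additive valuation $v$ and value group $\Gamma$. Let $\Lambda(V)\subset\Omega_K$ be the subalgebra generated by $V$ and $\dlog K^\times$. For $0\neq\varpi\in V$ put
\[
 \Lambda_\varpi(V)=\sqrt{\varpi V}\cdot\Lambda(V).
\]
For $f\neq0$ we have $L_f(V)\subset\Lambda_1(V)$ and $J_f(V)\subset\Lambda_f(V)$. Both inclusions are equalities if $V[1/f]=K$, the second by Lemma~\ref{lem:local}(1).

For $\gamma\in\Gamma\otimes\mathbf Q$, let $V_\gamma\subset K(S)$ be the ring of the Gauss valuation $v(\sum c_jS^j)=\min_j(v(c_j)+j\gamma)$.

\begin{lemma}[Gauss valuations]\label{lem:gauss}
Every element of $\Lambda_\varpi(V_\gamma)$ can be written as
\[
 \sum_l(g_l+h_l\dlog S)\wedge\lambda_l,\qquad g_l,h_l\in\sqrt{\varpi V_\gamma},
\]
with $\lambda_l\in\Lambda(V)$ linearly independent over $K$.
\end{lemma}

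\begin{proof}
For a nonzero polynomial $g=\sum c_jS^j$ we have
\[
 \dlog g=\sum_{c_j\neq0}\frac{c_jS^j}{g}\,(\dlog c_j+j\dlog S),
\]
and $c_jS^j/g\in V_\gamma$. So $\Lambda(V_\gamma)$ is generated by $V_\gamma$, $\Lambda(V)$ and $\dlog S$. The $\lambda_l$ can be chosen independent because finitely generated submodules of $\Lambda(V)$ are free.
\end{proof}

For a finite separable extension $K_1/K$ we have $\Omega_{K_1}=K_1\otimes_K\Omega_K$, which defines $\Tr:\Omega_{K_1}\to\Omega_K$. The map $\dlog$ carries the norm in Milnor $K$-theory to this trace \cite[\S9.5]{GS06}.

\begin{lemma}[Integrality of traces]\label{lem:trace}
Suppose that $\omega\in\Omega_{K_1}$ lies in $\Lambda_\varpi(V_1)$ for every extension $V_1$ of $V$ to $K_1$. Then $\Tr\omega\in\Lambda_\varpi(V)$.
\end{lemma}

\begin{proof}
The rings $V_1$ are the localizations of the integral closure $B$ of $V$ at its maximal ideals. Membership in a $B$-submodule is a local condition. So $\omega$ is a sum of forms $b\xi$ with $b\in\sqrt{\varpi B}$ and $\xi=\dlog x_1\wedge\dots\wedge\dlog x_i$, and we may assume $\omega=b\xi$.

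Choose $n\geq1$ with $b^n\in\varpi B$, and put $\gamma=-v(\varpi)/n$. The norm $N(S)$ of $1+bS$ is a polynomial lying in $V_\gamma$, and $N(0)=1$. The form $\Tr(\dlog(1+bS)\wedge\xi)$ is the $\dlog$ of a class in the Milnor $K$-theory of $K(S)$, so it lies in $\Lambda(V_\gamma)$. Its coefficient of $\dlog S$ is $\Tr(bS\xi/(1+bS))$. By Lemma~\ref{lem:gauss},
\[
 N(S)\,\Tr\Bigl(\frac{bS}{1+bS}\,\xi\Bigr)=\sum_lh_l\lambda_l
\]
with $h_l\in V_\gamma$ and $\lambda_l\in\Lambda(V)$ independent. The left side is a polynomial in $S$, hence so is each $h_l$. Comparing linear terms gives $\Tr(b\xi)=\sum c_l\lambda_l$ with $v(c_l)\geq v(\varpi)/n$.
\end{proof}

\section{The K\"unneth formula}

We now prove Theorem~\ref{thm:C}. The essential case is $X=\A^1$, treated in \S\ref{sec:line}. In \S\ref{sec:general} we pass to smooth varieties by \'etale base change, and to singular ones by Lemma~\ref{lem:test}.

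\subsection{The affine line over a valuation ring}\label{sec:line}

\begin{proposition}\label{prop:line}
For every valuation ring $V$ and every $f\in V$,
\[
 \Omega_{k[t]}\otimes L_f(V)\xrightarrow{\ \sim\ }R\Gamma_\rh(\A^1_V,L_f).
\]
\end{proposition}

We deduce this from the following special case.

\begin{lemma}\label{lem:line}
Let $0\neq\pi\in V$ be such that $V[1/\pi]$ is the fraction field $K$, and let $G$ be $L_\pi$ or $J_\pi$. Then $\Omega_{k[t]}\otimes G(V)\simeq R\Gamma_\rh(\A^1_V,G)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
Both sides commute with filtered colimits. So we may assume that $V$ has finite rank, and we induct on the rank. The case $f=0$ is trivial, and the case $V[1/f]=K$ is Lemma~\ref{lem:line}. Otherwise $V$ has a prime $\fp$ of height one with $f\notin\fp$. Choose $0\neq\pi\in\fp$, and let $i$ be the inclusion of the locus $\pi=0$. On $V$-schemes there is an exact sequence
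\[
 0\longrightarrow J_\pi\longrightarrow L_f\longrightarrow i_*L_f\longrightarrow0.
\]
Exactness is clear on a valuation ring $V'$ in which $\pi$ is zero or a unit. In the remaining case $f\notin\sqrt{\pi V'}$, because every power of $f$ divides $\pi$, and Lemma~\ref{lem:local}(2) applies. Now use Lemma~\ref{lem:line} for $J_\pi$ and the inductive hypothesis for $V/\fp$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
Put $\varpi=1$ if $G=L_\pi$ and $\varpi=\pi$ if $G=J_\pi$.

\emph{Passage to valuations.}
Let $\mathfrak Z=\RZ(\PP^1_V)$ be the space of valuation rings of $K(t)$ containing $V$, and let $\mathfrak Z^\circ$ be the open subset of those containing $t$. For an integral projective birational model $\cX$ of $\PP^1_V$, let $\cX^\circ$ be the preimage of $\A^1_V$. The model is flat of finite type over $V$, hence finitely presented. The map $\cX^\circ\to\A^1_V$ is an isomorphism where $\pi\neq0$, and $G$ vanishes where $\pi=0$. So (T1) and (T3) give
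\[
 R\Gamma_\rh(\A^1_V,G)\simeq R\Gamma(\mathfrak Z^\circ,\cG),
\]
where $\cG$ is the subsheaf of the constant sheaf $\Omega_{K(t)}$ with stalks $G(V')$.

For $V'\in\mathfrak Z^\circ$, the ring $V'[1/\pi]$ is a local ring of $\A^1_K$. Let $K'$ be its residue field, and let $t'$ and $\overline V$ be the images of $t$ and $V'$ in $K'$. Since $\overline V[1/\pi]=K'$, Lemma~\ref{lem:local}(2) gives
\begin{equation}\label{eq:criterion}
 \omega\in G(V')\iff
 \omega\text{ is regular at }t'\text{ and }\omega(t')\in\Lambda_\varpi(\overline V).
\end{equation}
Here $\omega(t')\in\Omega_{K'}$ is the pullback of $\omega$ along $t\mapsto t'$.

A section of $\cG$ over $\mathfrak Z^\circ$ is regular on $\A^1_K$, and it lies in $\Lambda_\varpi(V_0)$ for the Gauss ring $V_0$ in the variable $t$. By Lemma~\ref{lem:gauss} it lies in $\Omega_{k[t]}\otimes G(V)$. This proves the lemma in degree zero.

\emph{Reduction to a cover by two sets.}
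The formation of $G(V')$ commutes with localization. So the direct image $\cG_\cX$ of $\cG$ on a model $\cX$ is quasi-coherent, and $H^j(\mathfrak Z^\circ,\cG)=\colim_\cX H^j(\cX^\circ,\cG_\cX)$. Fix $\cX$.

There is a finite map $\varphi:\cX\to\PP^1_V$ that is separable on the generic fibre and satisfies $\varphi(\infty)=\infty$. If $V$ is a field, take $\varphi=t$. Otherwise choose sections $s_1,s_2$ of a very ample line bundle with no common zero on the one-dimensional closed fibre. They define a finite map $s_1/s_2$. We can make it separable by adding $cs$ to $s_1$, for a suitable section $s$ and a nonzero $c$ in the maximal ideal of $V$. Finally, $\mathrm{PGL}_2(V)$ acts transitively on $\PP^1(K)$.

Let $U_0$ and $U_\infty$ be the affine opens of $\cX$ on which $\varphi$ and $1/\varphi$ are regular, and put $U=U_0\cap U_\infty$. Their intersections with $\cX^\circ$ are affine, so $H^j(\cX^\circ,\cG_\cX)=0$ for $j\geq2$. The monomials generate $\cO(N)$ for $N\geq0$, and $U$ is affine. Hence
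\[
 \Gamma(U\cap\cX^\circ,\cG_\cX)=\sum_{a\geq0}t^a\,\Gamma(U,\cG_\cX).
\]
It therefore suffices to write each $\omega\in\Gamma(U,\cG_\cX)$ as the sum of a section over $U_\infty\cap\cX^\circ$ and a section over $U_0\cap\cX^\circ$.

\emph{Partial fractions.}
Write $\omega=a+dt\wedge b$ with $a,b\in K(t)\otimes_K\Omega_K$. Expanding $a$ and $b$ in partial fractions gives $\omega=\sum_x\omega_x$, where $x$ runs over the closed points of $\PP^1_K$ and $\omega_\infty$ is the polynomial part. The form $\omega$ is regular away from the zeros and poles of $\varphi$. So
\[
 \omega=\omega'+\omega'',\qquad
 \omega'=\sum_{\varphi(x)=0}\omega_x,\qquad
 \omega''=\sum_{\varphi(x)=\infty}\omega_x.
\]
We claim that $\omega'\in G(V')$ for every $V'\in\mathfrak Z^\circ$ containing $1/\varphi$.

Let $K'$, $t'$ and $\overline V$ be as in \eqref{eq:criterion}. Then $c=1/\varphi(t')$ lies in $\overline V$. In particular $t'$ is not a zero of $\varphi$, so $\omega'$ is regular at $t'$. Regard $t$ as a variable over $K'$, and put
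\[
 \eta=\dlog(t-t')\wedge\omega\in\Omega_{K'(t)}.
\]
The residue of such a form will mean the usual residue of its image in $\Omega^1_{K'(t)/K'}\otimes_{K'}\Omega_{K'}$. The image of $\eta$ is $(t-t')^{-1}dt\otimes(a+dt'\wedge b)$. For a rational function $g$ and a point $x\neq t'$, including $x=\infty$, the residue of $g\,dt/(t-t')$ at $x$ is $-g_x(t')$. Writing $S=\varphi$, we obtain the Cauchy formula
\[
 \omega'(t')=-\sum_{\varphi(x)=0}\Res_x\eta
 =-\Res_{S=0}\Tr_{K'(t)/K'(S)}\eta.
\]

\emph{Integrality of the residue.}
Let $\overline V_0\subset K'(S)$ be the Gauss ring, and let $V''$ be an extension of it to $K'(t)$. Then $V''\cap K(t)$ contains $V$, $\varphi$ and $1/\varphi$, so it is centred on $U$. Hence $\omega\in\Lambda_\varpi(V'')$, and therefore $\eta\in\Lambda_\varpi(V'')$. By Lemma~\ref{lem:trace}, $\Tr\eta\in\Lambda_\varpi(\overline V_0)$.

By Lemma~\ref{lem:gauss}, the coefficient of $\dlog S$ in $\Tr\eta$ is $\sum h_l\lambda_l$, with $\lambda_l\in\Lambda(\overline V)$ independent and $h_l\in\sqrt{\varpi\overline V_0}$. The trace of a regular relative differential is regular. So $h_l$ has poles only at $0$, $\infty$ and $\varphi(t')$, and
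\[
 h_l=\frac{P_l(S)}{S^N(1-cS)^N}
\]
for a polynomial $P_l$ with coefficients in $\sqrt{\varpi\overline V}$. Since $c\in\overline V$, all Laurent coefficients of $h_l$ at $S=0$ lie in this ideal. Thus $\omega'(t')\in\Lambda_\varpi(\overline V)$, and \eqref{eq:criterion} proves the claim.

The same argument with $S=1/\varphi$ shows that $\omega''\in G(V')$ for every $V'\in\mathfrak Z^\circ$ containing $\varphi$. So $H^1(\cX^\circ,\cG_\cX)=0$.
\end{proof}

\subsection{Smooth and singular factors}\label{sec:general}

Let $X$ and $Y$ be varieties with line bundles $\mathcal A$ and $\mathcal B$, and let $Z\subset Y$ be closed. The wedge product gives a map
\begin{equation}\label{eq:kunneth}
 R\Gamma_\rh(X,\Omega\otimes_\cO\mathcal A)\otimes R\Gamma_\rh(Y,L_Z\otimes_\cO\mathcal B)
 \longrightarrow R\Gamma_\rh\bigl(X\times Y,L_{X\times Z}\otimes_\cO(\mathcal A\boxtimes\mathcal B)\bigr).
\end{equation}

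\begin{proposition}[Smooth factors]\label{prop:smooth}
If $X$ is smooth, then $R\Gamma(X,\Omega_X)\simeq R\Gamma_\rh(X,\Omega)$, and \eqref{eq:kunneth} is an equivalence.
\end{proposition}

\begin{proof}
Both assertions are Zariski local. So we may assume that $X$ and $Y$ are affine, that the line bundles are trivial, and that $X$ is \'etale over $\A^n$. It suffices to show that
\[
 \Gamma(X,\Omega_X)\otimes R\Gamma_\rh(Y,L_Z)\longrightarrow R\Gamma_\rh(X\times Y,L_{X\times Z})
\]
is an equivalence, since the first assertion is the case $Y=\Spec k$, $Z=\emptyset$. For $X=\A^1$ this map comes from a map of complexes of sheaves on $\Sch/Y$, whose stalks are the equivalences of Proposition~\ref{prop:line}. Iteration gives the case $X=\A^n$, and Lemma~\ref{lem:etale} gives the general case.
\end{proof}

\begin{theorem}[Singular factors]\label{thm:kunneth}
If $\LU$ holds and $\dim X\leq d$, then \eqref{eq:kunneth} is an equivalence.
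\end{theorem}

\begin{proof}
For $X'\in\Sch/X$, let $\bF(X')$ be the cone of \eqref{eq:kunneth} with $X'$ in place of $X$. This is an eh sheaf by Lemma~\ref{lem:etale}, and it is uniformly bounded below. It vanishes on smooth varieties by Proposition~\ref{prop:smooth}, hence on filtered colimits of smooth algebras. Apply Lemma~\ref{lem:test}.
\end{proof}

Nothing is assumed about the dimension or the singularities of $Y$ and $Z$.

\section{Finiteness}

In this section we prove Theorems~\ref{thm:A} and~\ref{thm:B}. We construct cohomology with supports and the class of the diagonal in \S\ref{sec:diagonal}, and deduce the coherence of $\underline\Omega^i_X$ in \S\ref{sec:dubois}. Ekedahl's criterion then gives the result over the Raynaud ring (\S\ref{sec:raynaud}).

\subsection{Supports and the diagonal}\label{sec:diagonal}

\begin{construction}[Cohomology with supports]\label{con:supports}
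For $Z\subset Y$ closed, put
\[
 \cT_Z=[\Omega/J_Z\longrightarrow L_Z/J_Z]
\]
in degrees $0$ and $1$. The projection $[\Omega\to L_Z]\to\cT_Z$ is a quasi-isomorphism. This gives a map $\varepsilon:\cT_Z\to\Omega$ in the derived category of $\Omega$-modules, which forgets the support. By Lemma~\ref{lem:local}(1), $\cT_Z$ is a complex of modules over $\Omega/J_Z$. So $H(Y,\cT_Z)$ is a module over $H(Z,\Omega)$.

Let $Z\subset Z'$. On each stalk, either $J_{Z'}$ is zero or $J_{Z'}\subset L_Z\subset L_{Z'}$. So $J_{Z'}$ is an ideal of $L_Z$, and there are maps of complexes of $\Omega/J_{Z'}$-modules
\[
 \cT_Z\xleftarrow{\ \sim\ }[\Omega/J_{Z'}\to L_Z/J_{Z'}]\longrightarrow\cT_{Z'}.
\]
They induce an $H(Z',\Omega)$-linear map $\iota:H(Y,\cT_Z)\to H(Y,\cT_{Z'})$ with $\varepsilon\iota=\varepsilon$. All of this is compatible with pullback and with twists by line bundles.
\end{construction}

Let $P=\PP^n$. By Proposition~\ref{prop:smooth}, $H(P,\Omega)=k[h]/h^{n+1}$, where $h$ is the hyperplane class. Let $\Delta\subset P\times P$ be the diagonal, let $h_1,h_2$ be the two pullbacks of $h$, and put $\delta=\sum_{a=0}^nh_1^ah_2^{n-a}$.

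\begin{lemma}[The class of the diagonal]\label{lem:thom}
There is a class $\theta\in H^n_\rh(P\times P,\cT_\Delta)$ with $\varepsilon(\theta)=\delta$.
\end{lemma}

\begin{proof}
We must show that $\delta$ vanishes in the ring $H(P\times P,L_\Delta)$. Let $B$ be the blow-up of $\Delta$, with exceptional divisor $E$. Since $L_\Delta$ vanishes over $\Delta$, this ring is $H(B,L_E)$.

The map $\cO(0,-1)\to\cO^{n+1}/\cO(-1,0)$ has zero scheme $\Delta$. On $B$ it therefore extends to a subbundle $\cO(0,-1)(E)$, with a quotient of rank $n-1$. The $n$-th Chern class of that quotient is zero. So
\[
 \sum_{a=0}^nh_1^a(h_2-e)^{n-a}=0
\]
in the Hodge cohomology of $B$, where $e$ is the class of $E$. If the $g_\alpha$ are local equations of $E$, then $e$ is represented up to sign by the cocycle $\dlog g_\alpha-\dlog g_\beta$. This is a coboundary in $L_E$. So $e$, and with it $\delta$, vanishes in $H(B,L_E)$.
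\end{proof}

\subsection{Coherence of the Du Bois complex}\label{sec:dubois}

\begin{proposition}\label{prop:finite}
Assume $\LU$, and let $X\subset P$ be closed of dimension at most $d$. Then $H(X,\Omega(m))$ is finite-dimensional for every $m\in\mathbf Z$.
\end{proposition}

\begin{proof}
Put $Y=X\times P$, with projections $p_1$ and $p_2$. It contains the closed subsets $D\subset X\times X$, where $D$ is the diagonal of $X$. As $D$ is the preimage of $\Delta$, the class $\theta$ pulls back to $\theta_0\in H(Y,\cT_D)$. The bundle $\cO(m,-m)$ is canonically trivial on $D$, and $\cT_D$ is a complex of $\Omega/J_D$-modules. So $\theta_0$ determines a class $\theta_m\in H(Y,\cT_D(m,-m))$.

Apply Theorem~\ref{thm:kunneth} to the closed subsets $\emptyset$ and $X$ of $P$. It gives
\[
 H(X,\Omega(m))\otimes H(P,\cT_X(-m))\xrightarrow{\ \sim\ }H(Y,\cT_{X\times X}(m,-m)).
\]
Hence there are finitely many homogeneous classes $\alpha_s$ and $\beta_s$ with
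\[
 \iota(\theta_m)=\sum_sp_1^*\alpha_s\cdot p_2^*\beta_s.
\]
We show that the $\alpha_s$ span $H(X,\Omega(m))$.

Let $\gamma\in H(X,\Omega(m))$ be homogeneous. Both $p_1^*\gamma$ and $p_2^*\gamma$ are defined on $X\times X$, and they agree on $D$. So
\[
 p_1^*\gamma\cdot\theta_0=p_2^*\gamma\cdot\theta_m\qquad\text{in }H(Y,\cT_D(m,0)).
\]
Apply $\varepsilon=\varepsilon\iota$. On the left, $p_1^*\gamma$ extends to $Y$, so we get $p_1^*\gamma\cdot\delta$. On the right we use that $\iota$ is linear over the cohomology of $X\times X$. The result is the identity
\[
 \sum_{a=0}^n\gamma h^a\otimes h^{n-a}
 =\sum_s\pm\,\alpha_s\otimes\varepsilon(\gamma\cdot\beta_s)
\]
in $H(Y,\Omega(m,0))=H(X,\Omega(m))\otimes H(P,\Omega)$. Let $\langle\gamma,\beta_s\rangle\in k$ be the coefficient of $h^n$ in $\varepsilon(\gamma\cdot\beta_s)$. Comparing coefficients of $h^n$ in the second factor gives $\gamma=\sum_s\pm\langle\gamma,\beta_s\rangle\alpha_s$.
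\end{proof}

\begin{theorem}[Coherence]\label{thm:coherent}
If $\LU$ holds and $\dim X\leq d$, then $\underline\Omega^i_X$ is bounded with coherent cohomology.
\end{theorem}

\begin{proof}
The complex is bounded by (T1), and its cohomology is quasi-coherent by Lemma~\ref{lem:etale}. Coherence is local, so we may replace $X$ by a projective closure of an affine open. Let $C$ be the direct image of $\underline\Omega^i_X$ on $P$. By Beilinson's resolution of the diagonal \cite{Bei78}, $C$ is a finite extension of shifts of the complexes $R\Gamma(P,C(-a))\otimes\Omega^a_P(a)$ for $0\leq a\leq n$. These have coherent cohomology by Proposition~\ref{prop:finite}.
\end{proof}

\begin{remark}[Why the poles are logarithmic]
The proof needs $L_Z$ to be large enough for Lemma~\ref{lem:thom}, and small enough for $J_Z$ to be an ideal. With arbitrary poles, cohomology with supports would be a module only over the cohomology of the formal neighbourhood of $Z$. A class in $H(Z,\Omega)$ need not extend to that neighbourhood.
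\end{remark}

\subsection{Coherence over the Raynaud ring}\label{sec:raynaud}

Let $G$ be a functor from smooth $k$-algebras to a presentable stable $\infty$-category. We write $LG$ for its left Kan extension to all $k$-algebras, and $G^\flat$ for the associated rh sheaf on $\Sch$.

\begin{definition}[De Rham--Witt cohomology of a variety]\label{def:M}
Put $M=(W\Omega^\bullet)^\flat$, formed in $\widehat D(R)$. For a variety $X$ with a dense open immersion into a proper variety $\overline X$, put
\[
 M_c(X)=\fib\bigl(M(\overline X)\longrightarrow M(\overline X\smallsetminus X)\bigr).
\]
\end{definition}

By descent for abstract blow-ups, $M_c(X)$ does not depend on $\overline X$. For the same reason, a closed subset $Z\subset X$ gives a fibre sequence $M_c(X\smallsetminus Z)\to M_c(X)\to M_c(Z)$.

\begin{proposition}\label{prop:M}
The following hold without any hypothesis.
\begin{enumerate}
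\item Each $(W_r\Omega^i)^\flat$ is the cohomology of an abelian rh sheaf, again written $W_r\Omega^i$, which is $\Omega^i$ for $r=1$. Moreover $(R_r\otimes_R^LM(X))^i\simeq R\Gamma_\rh(X,W_r\Omega^i)$.
\item The sheaves $(W_r\Omega^i)^\flat$ and $M$ have eh descent, and $M(X)\simeq R\Gamma(X,W\Omega^\bullet_X)$ for smooth $X$.
\item $M(X)$ lies in internal degrees $[0,\dim X]$ and in cohomological degrees $[0,\dim X+1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functors $R_r\otimes_R^L(-)$ are jointly conservative on $\widehat D(R)$. They preserve limits and colimits, being Zhang's finite realizations \cite[\S\S3.1 and~3.4]{Zha26}. So they commute with $(-)^\flat$. Since $R_r\otimes^L_RW\Omega^\bullet=W_r\Omega^\bullet$ on smooth algebras \cite[II, \S1]{IR83}, we get $(R_r\otimes^L_RM)^i\simeq(W_r\Omega^i)^\flat$.

On an algebra satisfying the Cartier isomorphism, the higher boundaries and cycles form extensions
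\[
 B^i_1\to B^i_{n+1}\to B^i_n,\qquad
 B^i_n\to Z^i_n\to\Omega^i,\qquad
 Z^i_{n+1}\to Z^i_n\to B^{i+1}_1,
\]
with $Z^i_0=\Omega^i$ and $B^0_1=0$. On smooth algebras, $W_r\Omega^i$ has a finite natural filtration with graded pieces $\Omega^i/B^i_n$ and $\Omega^{i-1}/Z^{i-1}_n$ \cite[I, \S3]{Ill79}. By induction on $i$, all of these functors are obtained from the $\Omega^j$ by finitely many cones and shifts.

For a valuation ring $V$ we have $L\Omega^i(V)=\Omega^i_V$, and $V$ satisfies the Cartier isomorphism (\S\ref{sec:rh}). The extensions above then give $LB^i_n(V)=B^i_n(V)$ and $LZ^i_n(V)=Z^i_n(V)$. So $LW_r\Omega^i(V)$ sits in degree zero, and it vanishes when $i$ exceeds the transcendence degree of $V$. This proves (1).

Consider the functors $G$ for which $G^\flat$ has eh descent and agrees with $G$ on smooth algebras. They form a class closed under cones and shifts. It contains $\Omega^i$ by Lemma~\ref{lem:etale} and Proposition~\ref{prop:smooth}, hence it contains $W_r\Omega^i$. This proves (2).

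Finally, $R\Gamma_\rh(X,W_r\Omega^i)$ lies in degrees $[0,\dim X]$ by (T1). It vanishes for $i>\dim X$ by Lemma~\ref{lem:test}. Taking the derived limit over $r$ gives (3).
\end{proof}

\begin{theorem}\label{thm:raynaud}
If $\LU$ holds and $\dim X\leq d$, then $M_c(X)\in D^b_c(R)$, and $T_{\mathrm{dRW}}^{-1}M_c(X)$ is a perfect $F$-gauge.
\end{theorem}

\begin{proof}
We may assume $X$ proper. The complex $M(X)$ is complete by construction, and it is bounded by Proposition~\ref{prop:M}. Its reduction $R_1\otimes^L_RM(X)$ has components $R\Gamma(X,\underline\Omega^i_X)$, which have finite-dimensional cohomology by Theorem~\ref{thm:coherent}. So Ekedahl's criterion applies. The last assertion follows from \cite[Theorem~A]{Zha26}.
\end{proof}

\section{Rigid cohomology and special values}

In this section we identify the rational part of $M_c(X)$, and with it the zeta function. We use three properties of convergent cohomology $R\Gamma_{\mathrm{conv}}$. It has descent for \'etale and for proper covers \cite{CT03,Tsu03}, so it is an eh sheaf. On smooth varieties it is naturally crystalline cohomology with $p$ inverted \cite{Ogu90}. On proper varieties it is rigid cohomology.

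\begin{theorem}\label{thm:rigid}
Assume $\LU$ and $\dim X\leq d$. Then
\[
 \mathbf s(M_c(X))[1/p]\simeq R\Gamma_{\mathrm{rig},c}(X).
\]
If $k=\mathbf F_q$, then $Z(M_c(X),t)=Z(X,t)$, and the formula of Theorem~\ref{thm:D} holds.
\end{theorem}

\begin{proof}
Put $\bF_1=\mathbf s(M(-))[1/p]$ and $\bF_2=R\Gamma_{\mathrm{conv}}$. By Proposition~\ref{prop:M}, both are eh sheaves in nonnegative degrees, and they have the same restriction $G$ to smooth algebras. Let $\bF_0$ be the eh sheafification of $\tau^{\geq0}LG$. It maps to $\bF_1$ and to $\bF_2$. Both maps are equivalences on every strictly henselian valuation ring that is a filtered colimit of smooth algebras. By Lemma~\ref{lem:test}, they are equivalences on varieties of dimension at most $d$. Applying this to $\overline X$ and $\overline X\smallsetminus X$ proves the first assertion.

Now let $q=p^a$. On the de Rham--Witt complex of a smooth algebra, the $q$-power Frobenius acts in degree $i$ as $(p^iF)^a$. This identity is natural, so it passes to $\bF_1$. The equivalence just constructed is natural as well, so it respects the $q$-power Frobenius. The trace formula for rigid cohomology \cite{ELS93} now gives $Z(M_c(X),t)=Z(X,t)$.

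For every $N\in D^b_c(R)$ and every integer $n$, one has
\[
 \bigl|Z^*(N,q^{-n})\bigr|_p^{-1}=\chi_s(N,\mathbf Z_p(n))^\times q^{\chi(N,n)}
\]
by \cite[Theorem~5]{Ill26}. Take $N=M_c(X)$, which is allowed by Theorem~\ref{thm:raynaud}.
\end{proof}

\begin{thebibliography}{EHIK21}

\bibitem[AC21]{AC21} T.~Abe and R.~Crew. Integral $p$-adic cohomology theories. arXiv:2108.07608.

\bibitem[AHI24]{AHI24} T.~Annala, M.~Hoyois and R.~Iwasa. Atiyah duality for motivic spectra. Preprint, 2024.

\bibitem[Bei78]{Bei78} A.~Beilinson. Coherent sheaves on $\mathbf P^n$ and problems of linear algebra. \emph{Funct. Anal. Appl.} 12, 1978.

\bibitem[Blo77]{Blo77} S.~Bloch. Algebraic $K$-theory and crystalline cohomology. \emph{Publ. Math. IH\'ES} 47, 1977.

\bibitem[CP09]{CP09} V.~Cossart and O.~Piltant. Resolution of singularities of threefolds in positive characteristic I, II. \emph{J. Algebra} 320, 2008, and 321, 2009.

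\bibitem[CT03]{CT03} B.~Chiarellotto and N.~Tsuzuki. Cohomological descent of rigid cohomology for \'etale coverings. \emph{Rend. Sem. Mat. Univ. Padova} 109, 2003.

\bibitem[DP80]{DP80} A.~Dold and D.~Puppe. Duality, trace, and transfer. In \emph{Proceedings of the International Conference on Geometric Topology}, PWN, Warsaw, 1980.

\bibitem[EHIK21]{EHIK21} E.~Elmanto, M.~Hoyois, R.~Iwasa and S.~Kelly. Cdh descent, cdarc descent, and Milnor excision. \emph{Math. Ann.} 379, 2021.

\bibitem[Eke85]{Eke85} T.~Ekedahl. On the multiplicative properties of the de Rham--Witt complex II. \emph{Ark. Mat.} 23, 1985.

\bibitem[ELS93]{ELS93} J.-Y.~\'Etesse and B.~Le~Stum. Fonctions $L$ associ\'ees aux $F$-isocristaux surconvergents I. \emph{Math. Ann.} 296, 1993.

\bibitem[ESS21]{ESS21} V.~Ertl, A.~Shiho and J.~Sprang. Integral $p$-adic cohomology theories for open and singular varieties. Preprint, 2021.

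\bibitem[Gei06]{Gei06} T.~Geisser. Arithmetic cohomology over finite fields and special values of $\zeta$-functions. \emph{Duke Math. J.} 133, 2006.

\bibitem[GK15]{GK15} O.~Gabber and S.~Kelly. Points in algebraic geometry. \emph{J. Pure Appl. Algebra} 219, 2015.

\bibitem[GR03]{GR03} O.~Gabber and L.~Ramero. \emph{Almost ring theory}. Lecture Notes in Math. 1800, Springer, 2003.

\bibitem[Gro68]{Gro68} A.~Grothendieck. Crystals and the de Rham cohomology of schemes. In \emph{Dix expos\'es sur la cohomologie des sch\'emas}, North-Holland, 1968.

\bibitem[GS06]{GS06} P.~Gille and T.~Szamuely. \emph{Central simple algebras and Galois cohomology}. Cambridge University Press, 2006.

\bibitem[HKK17]{HKK17} A.~Huber, S.~Kebekus and S.~Kelly. Differential forms in positive characteristic avoiding resolution of singularities. \emph{Bull. Soc. Math. France} 145, 2017.

\bibitem[H\"ub20]{Hub20} K.~H\"ubner. Logarithmic differentials on discretely ringed adic spaces. Preprint, 2020.

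\bibitem[Ill79]{Ill79} L.~Illusie. Complexe de de Rham--Witt et cohomologie cristalline. \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 12, 1979.

\bibitem[Ill26]{Ill26} L.~Illusie. Recent developments on zeta values over finite fields, after S.~Mondal. Notes, 2026.

\bibitem[IR83]{IR83} L.~Illusie and M.~Raynaud. Les suites spectrales associ\'ees au complexe de de Rham--Witt. \emph{Publ. Math. IH\'ES} 57, 1983.

\bibitem[JS26]{JS26} Resolution of singularities in large characteristic. In \emph{Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.

\bibitem[KST21]{KST21} M.~Kerz, F.~Strunk and G.~Tamme. Towards Vorst's conjecture in positive characteristic. \emph{Compos. Math.} 157, 2021.

\bibitem[Mer22]{Mer22} A.~Merici. A motivic integral $p$-adic cohomology. Preprint, 2022.

\bibitem[Mon25]{Mon25} S.~Mondal. Zeta function of $F$-gauges and special values. arXiv:2501.05027.

\bibitem[MRS26]{MRS26} A.~Merici, K.~R\"ulling and S.~Saito. A construction of tame sheaves and tame de Rham--Witt cohomology. arXiv:2605.20858.

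\bibitem[Ogu90]{Ogu90} A.~Ogus. The convergent topos in characteristic $p$. In \emph{The Grothendieck Festschrift III}, Birkh\"auser, 1990.

\bibitem[Pil13]{Pil13} O.~Piltant. An axiomatic version of Zariski's patching theorem. \emph{RACSAM} 107, 2013.

\bibitem[Tsu03]{Tsu03} N.~Tsuzuki. Cohomological descent of rigid cohomology for proper coverings. \emph{Invent. Math.} 151, 2003.

\bibitem[Voe10]{Voe10} V.~Voevodsky. Unstable motivic homotopy categories in Nisnevich and cdh-topologies. \emph{J. Pure Appl. Algebra} 214, 2010.

\bibitem[Zha26]{Zha26} Y.~Zhang. The stacky approach to de Rham--Witt cohomology. arXiv preprint, October 2026.

\end{thebibliography}
\end{document}
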